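\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\II}{\mathrm{II}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title[Escobar's conjecture on Einstein manifolds]{Escobar's conjecture on
Einstein manifolds and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Einstein manifolds in which Escobar's conjectured lower bound
for the first Steklov eigenvalue holds. If $\Ric=\lambda g$, then every compact
domain with principal curvatures at least $c>0$ satisfies $\sigma_1\geq c$ if
and only if the sectional curvature is at least $-\lambda$. As a first
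consequence, every Ricci-flat manifold which is not flat contains arbitrarily
small counterexamples to the conjecture. Secondly, we find exactly which pairs
of lower bounds on the Ricci and sectional curvatures imply it. Finally, we
show that a uniqueness conjecture of X.~Wang fails for Ricci-flat metrics.
\end{abstract}

\maketitle


\section{Introduction}


In \cite{Payne}, Payne bounded from below the first non zero eigenvalue of the
Dirichlet-to-Neumann operator of a convex planar domain by the minimum of the
curvature of its boundary. Let us recall the setting in any dimension. If
$(\Omega,g)$ is a compact connected Riemannian manifold of dimension $n\geq 2$
with smooth boundary and outward unit normal $N$, the Steklov problem is
\begin{equation}\label{Steklov}
\left\lbrace
\begin{array}{ll}
\Delta u=0 & \text{ in }\Omega,\\
N(u)=\sigma u & \text{ on }\partial\Omega.
\end{array}
\right.
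\end{equation}
Its first non zero eigenvalue is
\begin{equation}\label{Rayleigh}
\sigma_1(\Omega)=\inf_f\,
\frac{\int_\Omega|\nabla f|^2\,dv}{\min_{b\in\R}\int_{\partial\Omega}(f-b)^2\,dA},
\end{equation}
where $f$ ranges over the smooth functions which are not constant on
$\partial\Omega$. We write $\II\geq c$ if all the principal curvatures of
$\partial\Omega$ are at least $c$. The model is the Euclidean ball of radius
$1/c$, whose principal curvatures and first eigenvalue are all equal to $c$.

Escobar \cite{Escobar1} extended Payne's estimate to surfaces of non negative
curvature. In higher dimensions he proved that $\Ric\geq 0$ and $\II\geq c>0$
imply $\sigma_1>c/2$, and he conjectured in \cite{Escobar2} that the same
assumptions imply
\begin{equation}\label{Esc}
\sigma_1(\Omega)\geq c.
\end{equation}
This was verified for rotationally symmetric metrics by Monta\~no
\cite{Montano}, and the bound $c/2$ was improved by Duncan and Kumar
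\cite{DuncanKumar}. The main positive result is due to Xia and Xiong
\cite{XiaXiong}, who proved \eqref{Esc} when the \emph{sectional} curvature is
non negative. We refer to \cite{CGGS} for a survey.

On the other hand, a recent preprint \cite{Counter} disproves the conjecture for
$n\geq 3$ by conformal deformations of the Euclidean ball with positive Ricci
curvature. (We quote this work from memory, and nothing below depends on it.)
Counterexamples of this kind cannot be Einstein, since a conformally flat
Einstein metric has constant curvature and is then covered by \cite{XiaXiong}.
They therefore leave open the Einstein case of the conjecture, and in
particular the Ricci-flat one, where the hypothesis is an equality. A metric
can no longer be deformed at will in this class, and the argument of
\cite{XiaXiong} does not apply because Einstein metrics may have negative
sectional curvatures.

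In this paper we settle this case. Say that \emph{Escobar's inequality holds in}
a Riemannian manifold $(M,g)$, complete or not, if \eqref{Esc} is true for every
$c>0$ and every compact connected smooth domain $\Omega\subset M$ with
$\II\geq c$. Denoting the sectional curvature by $K$, we prove in
Theorem~\ref{Main} that
\begin{quote}
\emph{if $\Ric=\lambda g$, then Escobar's inequality holds in $(M,g)$ if and only
if $K\geq-\lambda$ everywhere.}
\end{quote}
Thus a Ricci-flat manifold satisfies the conjecture only if it is flat. There
are counterexamples inside the Eguchi--Hanson space, inside the Riemannian
Schwarzschild space, and inside any Ricci-flat K3 surface.

The two implications come from two results which do not use the Einstein
equation. In Section~\ref{Lower} we show that \eqref{Esc} holds as soon as
$\Ric\geq\kappa$ and $K\geq-\kappa$ for some $\kappa\geq 0$
(Theorem~\ref{Positive}). The method is that of Xia and Xiong, who treat
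$\kappa=0$; what we add is a weight for which the two curvature bounds cancel
exactly. The main part of the paper is the converse. In Section~\ref{Tubes} we
estimate the first eigenvalue and the principal curvatures of thin tubes with
rectangular sections. We deduce in Section~\ref{Obstruction} that Escobar's
inequality fails near any point at which
\[
\Ric(e,e)+K(e,\nu)<0
\]
for some orthonormal vectors $e$, $\nu$ (Theorem~\ref{Negative}). The metric is
given here, and only the domain is chosen. In the last section we combine the
two results, and we apply them to Berger spheres and to a conjecture of X.~Wang
\cite{Wang}.


\section{An integral inequality and a sharp lower bound}\label{Lower}


Let $(\Omega,g)$ be compact and connected with smooth boundary, and let $u$ be a
harmonic function which is smooth up to the boundary. Let $V$ be a Lipschitz
function which is locally semiconcave in the interior, smooth near
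$\partial\Omega$, and such that
\begin{equation}\label{Defining}
V=0\quad\text{and}\quad\nabla V=-N\quad\text{on }\partial\Omega.
\end{equation}
We first derive the integral formula of \cite{XiaXiong}, which is obtained there
from the weighted Reilly formula of \cite{QiuXia} and a Pohozaev identity, in a
form adapted to such weights.

Put $T=du\otimes du$. As $u$ is harmonic, $\Div T=\frac12 d|\nabla u|^2$.
Multiplying the Bochner formula by $V$ and integrating by parts, we get
\begin{equation}\label{Bochner}
\int_\Omega V\big(|\nabla^2u|^2+\Ric(\nabla u,\nabla u)\big)\,dv
=-\int_\Omega\<dV,\Div T\>\,dv.
\end{equation}
Choose a cut-off function $0\leq\phi\leq1$, equal to $1$ near $\partial\Omega$
and supported in a collar where $V$ is smooth. The divergence theorem and
\eqref{Defining} give
\[
-\int_\Omega\<dV,\Div(\phi T)\>\,dv
=\int_\Omega\<\nabla^2V,\phi T\>\,dv+\int_{\partial\Omega}N(u)^2\,dA.
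\]
The tensor $(1-\phi)T$ is non negative and compactly supported in the interior.
The distributional Hessian of a semiconcave function is a measure whose singular
part is non positive. Hence
\[
-\int_\Omega\<dV,\Div((1-\phi)T)\>\,dv\leq\int_\Omega\<\nabla^2V,(1-\phi)T\>\,dv,
\]
where $\nabla^2V$ denotes the Hessian which exists almost everywhere. Inserting
these two relations in \eqref{Bochner} yields
\begin{equation}\label{Integral}
\int_{\partial\Omega}N(u)^2\,dA\geq
\int_\Omega\Big(V|\nabla^2u|^2+\big(V\Ric-\nabla^2V\big)(\nabla u,\nabla u)\Big)\,dv.
\end{equation}
It remains to find a weight with $V\Ric-\nabla^2V\geq cg$. This leads to:

\begin{theorem}\label{Positive}
Let $(\Omega,g)$ be a compact connected Riemannian manifold with smooth boundary
such that $\II\geq c>0$. Assume that for some constant $\kappa\geq0$,
\[
\Ric\geq\kappa g\quad\text{and}\quad K\geq-\kappa.
\]
Then $\sigma_1(\Omega)\geq c$. Equality holds if and only if $\Omega$ is
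isometric to a Euclidean ball of radius $1/c$.
\end{theorem}

\begin{proof}
Let $\rho$ be the distance to $\partial\Omega$. It is smooth outside the cut
locus of $\partial\Omega$, a closed set of measure zero which does not meet the
boundary, and it is locally semiconcave in the interior
\cite{MantegazzaMennucci}. Define $J$ and $v$ by
\[
J''=\kappa J,\qquad J(0)=1,\qquad J'(0)=-c,\qquad v(t)=\int_0^tJ(r)\,dr.
\]
Integrating the equation once shows that
\begin{equation}\label{vODE}
v''=J'=\kappa v-c.
\end{equation}

Let $x$ be a point outside the cut locus. Along the minimizing segment from
$\partial\Omega$ to $x$, the restriction $S$ of $-\nabla^2\rho$ to
$\nabla\rho^\perp$ satisfies
\[
S'=S^2+R(\cdot,\nabla\rho)\nabla\rho\geq S^2-\kappa,\qquad S(0)\geq c.
\]
The function $-J'/J$ solves the corresponding scalar equation with initial value
$c$. By the Riccati comparison theorem \cite{EschenburgHeintze}, $J$ is positive
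on $[0,\rho(x)]$ and $S\geq-J'/J$ there. Such points $x$ are dense, so
$J\geq0$ on $[0,\max\rho]$ and $v$ is non decreasing on this interval.
Therefore $V=v(\rho)$ is positive and locally semiconcave in the interior, and
it satisfies \eqref{Defining}. Outside the cut locus, \eqref{vODE} gives
\[
\nabla^2V=J'\,d\rho^2+J\,\nabla^2\rho\leq J'g=(\kappa V-c)g.
\]
Since $V\Ric\geq\kappa Vg$, we conclude that $V\Ric-\nabla^2V\geq cg$ almost
everywhere.

Now let $u$ solve \eqref{Steklov} with $\sigma=\sigma_1$. Then
$\int_{\partial\Omega}N(u)^2\,dA=\sigma_1\int_\Omega|\nabla u|^2\,dv$, and
\eqref{Integral} becomes
\[
(\sigma_1-c)\int_\Omega|\nabla u|^2\,dv\geq\int_\Omega V|\nabla^2u|^2\,dv\geq0.
\]
This proves the inequality. If $\sigma_1=c$, then $\nabla u$ is parallel and non
zero. The Bochner formula gives $\Ric(\nabla u,\nabla u)=0$, so that
$\kappa=0$. We are then in the setting of \cite{XiaXiong}, where it is proved
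that $K\geq0$, $\II\geq c$ and $\sigma_1=c$ hold only on the Euclidean ball of
radius $1/c$. The converse is clear.
\end{proof}


\section{Upper bounds on thin tubes}\label{Tubes}


The first Steklov eigenvalue of a thin domain is governed by a Sturm--Liouville
problem; see for instance \cite{HenrotMichetti} for the planar case. In this
section we compare it with the smallest principal curvature, which is of the same
order and which feels the ambient curvature.

Let $m=n-1$ and let $\gamma:(-2,2)\to M$ be an embedded unit speed geodesic with a
parallel orthonormal normal frame $E_1,\dots,E_m$. Denote by $R(s)$ the symmetric
matrix of the Jacobi operator $R(\cdot,\gamma')\gamma'$ in this frame, so that
$R(s)_{aa}=K(\gamma',E_a)$. In the Fermi coordinates
$(s,x)\mapsto\exp_{\gamma(s)}(\sum x_aE_a)$ we have, uniformly for $|s|\leq1$,
\begin{equation}\label{Fermi}
g_{ss}=1-\<R(s)x,x\>+O(|x|^3),\qquad g_{sa}=O(|x|^2),\qquad
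g_{ab}=\delta_{ab}+O(|x|^2).
\end{equation}
These are Taylor expansions in $x$ of smooth functions. In particular all the
Christoffel symbols are $O(|x|)$, and
\begin{equation}\label{Christoffel}
\Gamma^a_{ss}=(R(s)x)_a+O(|x|^2).
\end{equation}

Consider smooth even functions $h_1,\dots,h_m$ on $(-2,2)$ such that
\begin{equation}\label{Profiles}
h_a''<0\ \text{ for all }a,\qquad h_1(1)=0,\qquad h_a(1)>0\ \text{ for }a\geq2.
\end{equation}
They define the compact convex set
\[
D=\big\{(s,\xi)\in[-1,1]\times\R^m\,:\,|\xi_a|\leq h_a(s)\text{ for all }a\big\},
\]
whose sections are boxes. We set
\begin{equation}\label{DefQ}
P=\prod_{b=1}^mh_b,\qquad P_a=\prod_{b\neq a}h_b,\qquad
Q=\frac{\int_{-1}^1P\,ds}{\sum_a\int_{-1}^1s^2P_a\,ds}.
\end{equation}
Rounding the edges of $D$ and shrinking its sections, we obtain:

\begin{proposition}\label{Tube}
Assume \eqref{Profiles}, and let $c_0>0$ be such that, for each $a$ and each sign,
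\begin{equation}\label{Face}
-h_a''(s)\mp(R(s)\xi)_a>c_0\quad\text{whenever }(s,\xi)\in D
\text{ and }\pm\xi_a=h_a(s).
\end{equation}
Let $Q'>Q$. For all sufficiently small $w>0$ there is a smooth domain
$\Omega_w$, diffeomorphic to a closed ball and contained in an
$O(w)$-neighborhood of $\gamma([-1,1])$, such that
\[
\II\geq c_0w\quad\text{and}\quad\sigma_1(\Omega_w)\leq Q'w.
\]
\end{proposition}

\begin{proof}
We use a parameter $\eta>0$, which will be fixed before $w$ tends to zero.

\smallskip
\emph{Step 1: the domain.} For each of the $2m$ indices $i=(a,\pm)$ let
\[
\psi_i(s,\xi)=\pm\xi_a-h_a(s)+\frac\eta2|\xi|^2.
\]
Fix a smooth convex function $\chi$ on $\R$ which vanishes on $(-\infty,-1]$, is
positive on $(-1,\infty)$, and satisfies $\chi(0)=1$. Define
\[
\Psi=\sum_i\chi(\psi_i/\eta),\qquad
D_\eta=\{\Psi\leq1\}\subset(-2,2)\times\R^m.
\]
The function $\Psi$ is smooth and convex, and it vanishes at the origin if $\eta$
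is small. On $D_\eta$ all the $\psi_i$ are non positive. Since $h_1<0$ for
$|s|>1$, this gives $D_\eta\subset D$. Hence $D_\eta$ is a compact convex body,
and $d\Psi\neq0$ on its boundary $\{\Psi=1\}$. For small $w$ we let $\Omega_w$ be
the domain given in Fermi coordinates by $(s,x/w)\in D_\eta$.

\smallskip
\emph{Step 2: the principal curvatures.} Let $Z_i=D\cap\{\psi_i\geq-\eta\}$. A
point of $Z_i$ is at distance $O(\eta)$ from the face $\{\pm\xi_a=h_a(s)\}$ of
$D$, as one sees by replacing $\xi_a$ with $\pm h_a(s)$. By \eqref{Face} and
compactness, there is $c_1>c_0$ such that, for all small $\eta$,
\begin{equation}\label{OnZ}
\partial_s^2\psi_i-\<R(s)\xi,\nabla_\xi\psi_i\>\geq c_1
\quad\text{and}\quad
|\nabla_\xi\psi_i|<\frac{c_1}{c_0}\qquad\text{on }Z_i.
\end{equation}
Put $\Phi_i(s,x)=w\,\psi_i(s,x/w)$ and $\xi=x/w$. At the points where
$(s,\xi)\in Z_i$ we have
\[
|x|=O(w),\qquad\partial_s\Phi_i=O(w),\qquad
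\partial_b\Phi_i=\partial_{\xi_b}\psi_i,\qquad\partial_s\partial_b\Phi_i=0.
\]
By \eqref{Christoffel}, the Riemannian Hessian of $\Phi_i$ has components
\begin{align*}
(\nabla^2\Phi_i)_{ss}&=w\big(\partial_s^2\psi_i-\<R(s)\xi,\nabla_\xi\psi_i\>\big)
+O(w^2),\\
(\nabla^2\Phi_i)_{sb}&=O(w),\\
(\nabla^2\Phi_i)_{bd}&=\frac\eta w\,\delta_{bd}+O(w).
\end{align*}
For $X=\alpha\partial_s+\sum\beta_b\partial_b$, the mixed terms are bounded by
$C(w^2\alpha^2+|\beta|^2)$. So
\[
\nabla^2\Phi_i(X,X)\geq(c_1w-Cw^2)\alpha^2+\Big(\frac\eta w-C\Big)|\beta|^2,
\]
with $C$ independent of $w$. Moreover
$|\nabla\Phi_i|\leq|\nabla_\xi\psi_i|+O(w)$. Together with \eqref{Fermi} and
\eqref{OnZ}, this shows that for fixed $\eta$ and small $w$,
\begin{equation}\label{HessPhi}
\nabla^2\Phi_i\geq c_0w\,|\nabla\Phi_i|\,g\qquad\text{where }(s,x/w)\in Z_i.
\end{equation}

Now $\Omega_w=\{F\leq1\}$ with $F=\sum_i\chi(\Phi_i/(w\eta))$. On
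$\partial\Omega_w$ we can write $\nabla F=\sum_i\mu_i\nabla\Phi_i$, where
$\mu_i=(w\eta)^{-1}\chi'(\Phi_i/(w\eta))$ is non negative and vanishes unless
$(s,x/w)\in Z_i$. The convexity of $\chi$ and \eqref{HessPhi} give
\[
\nabla^2F\geq\sum_i\mu_i\nabla^2\Phi_i
\geq c_0w\sum_i\mu_i|\nabla\Phi_i|\,g\geq c_0w\,|\nabla F|\,g.
\]
The second fundamental form of $\partial\Omega_w$ is the restriction of
$\nabla^2F/|\nabla F|$ to its tangent bundle. Hence $\II\geq c_0w$.

\smallskip
\emph{Step 3: the eigenvalue.} We test \eqref{Rayleigh} with $f=s$. Since
$D_\eta\subset D$, it follows from \eqref{Fermi} that
\begin{equation}\label{Numerator}
\int_{\Omega_w}|\nabla s|^2\,dv\leq(1+O(w^2))\,2^mw^m\int_{-1}^1P\,ds.
\end{equation}
For the denominator, consider the open sets
\[
B_a=\big\{(s,(\xi_b)_{b\neq a})\,:\,|s|<1,\ |\xi_b|<h_b(s)\text{ for }b\neq a\big\},
\]
for which $\int_{B_a}s^2=2^{m-1}\int_{-1}^1s^2P_a\,ds$. As $Q'>Q$, we can choose
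compact sets $C_a\subset B_a$, invariant under $s\mapsto-s$, such that
\begin{equation}\label{Exhaust}
2^m\int_{-1}^1P\,ds<2Q'\sum_a\int_{C_a}s^2.
\end{equation}
Let $i=(a,\pm)$. If $\eta$ is small, the equation $\psi_i=0$ defines over $C_a$ a
graph $\xi_a=\pm h_a(s)+O(\eta)$, on which $\psi_j<-\eta$ for all $j\neq i$. Thus
$\Psi=1$ on these $2m$ graphs, and they are pairwise disjoint. We fix $\eta$ so
that this property and those of Steps 1 and 2 hold.

In the coordinates $(s,x)$, the Euclidean area element of a graph dominates that
of its projection. Using \eqref{Fermi} and the symmetry of $C_a$, we get for every
$b\in\R$
\begin{align*}
\int_{\partial\Omega_w}(s-b)^2\,dA
&\geq(1-O(w^2))\,2w^{m-1}\sum_a\int_{C_a}(s-b)^2\\
&\geq(1-O(w^2))\,2w^{m-1}\sum_a\int_{C_a}s^2.
\end{align*}
With \eqref{Rayleigh}, \eqref{Numerator} and \eqref{Exhaust}, this gives
$\sigma_1(\Omega_w)\leq Q'w$ for small $w$.
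\end{proof}


\section{A curvature obstruction to Escobar's inequality}\label{Obstruction}


We now choose the functions $h_a$ so that the left-hand side of \eqref{Face} is
almost equal to $1$ on every face. Suppose that \eqref{Profiles} holds and that,
for some real numbers $k_1,\dots,k_m$,
\begin{equation}\label{ODE}
h_a''+k_ah_a=-1.
\end{equation}
Since $h_a$ is even, $h_a'(s)+s=-k_a\int_0^sh_a$. On the other hand, $P$ vanishes
at $\pm1$ and $P'=\sum_ah_a'P_a$, so that
\[
\int_{-1}^1P\,ds=-\sum_a\int_{-1}^1s\,h_a'P_a\,ds.
\]
Inserting this in \eqref{DefQ}, we find the exact formula
\begin{equation}\label{Exact}
Q-1=\frac{\sum_ak_a\int_{-1}^1sP_a(s)\big(\int_0^sh_a\big)\,ds}
{\sum_a\int_{-1}^1s^2P_a\,ds}.
\end{equation}
The coefficients of the $k_a$ depend on the shape of the box. When the first side
is much shorter than the others, $k_1$ counts twice as much as the remaining ones.
This observation gives the main result of this section:

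\begin{theorem}\label{Negative}
Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\geq2$, let $p\in M$,
and let $e,\nu\in T_pM$ be orthonormal. For every $\varepsilon>0$ and every
sufficiently small $\ell>0$, there are a constant $c>0$ and a smooth domain
$\Omega\subset B(p,2\ell)$, diffeomorphic to a closed ball, such that $\II\geq c$
and
\begin{equation}\label{Expansion}
\frac{\sigma_1(\Omega)}{c}\leq
1+\Big(\frac{\Ric(e,e)+K(e,\nu)}{5}+\varepsilon\Big)\ell^2.
\end{equation}
In particular, if $\Ric(e,e)+K(e,\nu)<0$, then Escobar's inequality fails in every
neighborhood of $p$.
\end{theorem}

\begin{proof}
Let $\kappa_1\leq\dots\leq\kappa_m$ be the eigenvalues of $R(\cdot,e)e$ on
$e^\perp$. Since $\kappa_1\leq K(e,\nu)$, we have
\begin{equation}\label{Eigen}
2\kappa_1+\kappa_2+\dots+\kappa_m\leq\Ric(e,e)+K(e,\nu).
\end{equation}
The ratio $\sigma_1/c$ is scale invariant, so we may work with the metric
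$\ell^{-2}g$. Let $\gamma$ be its unit speed geodesic through $p=\gamma(0)$ in the
direction of $e$, and transport an orthonormal eigenbasis along $\gamma$. Then
\begin{equation}\label{SmallR}
R(s)=\ell^2\operatorname{diag}(\kappa_1,\dots,\kappa_m)+O(\ell^3)
\qquad\text{for }|s|<2.
\end{equation}

Fix $L>1$ and put $k_a=\ell^2\kappa_a$. For small $\ell$, let $h_a$ be the even
solution of \eqref{ODE} normalized by
\[
h_1(1)=0,\qquad h_a(0)=L\quad\text{for }a\geq2.
\]
As $\ell\to0$, these functions converge in $C^2([-2,2])$:
\begin{equation}\label{Limits}
h_1\longrightarrow\frac{1-s^2}{2},\qquad
h_a\longrightarrow L-\frac{s^2}{2}\quad\text{for }a\geq2.
\end{equation}
Hence \eqref{Profiles} holds for small $\ell$. On the face $\pm\xi_a=h_a(s)$, it
follows from \eqref{ODE} and \eqref{SmallR} that
\[
-h_a''\mp(R(s)\xi)_a=1+k_ah_a-k_ah_a+O(\ell^3)=1+O(\ell^3).
\]
So \eqref{Face} holds with $c_0=1-C\ell^3$, where $C$ may depend on $L$ but not on
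$\ell$.

By \eqref{Exact}, we have $Q=1+q_L\ell^2+o(\ell^2)$, where $q_L$ is the right-hand
side of \eqref{Exact} computed with $\kappa_a$ in place of $k_a$ and with the
limits \eqref{Limits} in place of $h_a$. To find the limit of $q_L$ as
$L\to\infty$, divide its numerator and its denominator by $L^{m-1}$. The
denominator tends to $\int_{-1}^1s^2\,ds=2/3$. In the numerator, the coefficient of
$\kappa_1$ tends to
\[
\int_{-1}^1s\Big(\frac s2-\frac{s^3}{6}\Big)\,ds=\frac4{15},
\]
and for $a\geq2$ the coefficient of $\kappa_a$ tends to
\[
\int_{-1}^1s^2\,\frac{1-s^2}{2}\,ds=\frac2{15}.
\]
Therefore
\[
\lim_{L\to\infty}q_L=\frac15\big(2\kappa_1+\kappa_2+\dots+\kappa_m\big).
\]
In view of \eqref{Eigen}, we can fix $L$ so that
$q_L<\frac15(\Ric(e,e)+K(e,\nu))+\varepsilon$. For every small $\ell$, the quotient
$Q/c_0$ is then strictly less than the right-hand side of \eqref{Expansion}. We
conclude by applying Proposition~\ref{Tube} with $Q'$ close to $Q$ and $w$ small.
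\end{proof}

\begin{remark}
In Euclidean space, \eqref{Exact} gives $Q=1$ for every $L$. So although the ball
is the only smooth domain for which \eqref{Esc} is an equality, there are many
degenerating families of domains along which $\sigma_1/c$ tends to $1$. This is why
an arbitrarily small amount of curvature can reverse the inequality.
\end{remark}


\section{Applications}\label{Applications}


In this section we put Theorems \ref{Positive} and \ref{Negative} together.


\subsection{Einstein manifolds}


When the Ricci curvature is constant, the sufficient condition of
Section~\ref{Lower} and the necessary condition of Section~\ref{Obstruction}
coincide. We thus obtain:

\begin{theorem}\label{Main}
Let $(M,g)$ be a Riemannian manifold of dimension $n\geq2$ with $\Ric=\lambda g$.
The following are equivalent:
\begin{enumerate}
\item Escobar's inequality holds in $(M,g)$;
\item every point of $M$ has a neighborhood in which Escobar's inequality holds;
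\item $K\geq-\lambda$ everywhere.
\end{enumerate}
\end{theorem}

\begin{proof}
It is obvious that (1) implies (2), and (2) implies (3) by Theorem~\ref{Negative}.
If (3) holds, then taking the trace gives $\lambda\geq-(n-1)\lambda$, that is
$\lambda\geq0$. Theorem~\ref{Positive} with $\kappa=\lambda$ now gives (1).
\end{proof}

A Ricci-flat curvature tensor which is not zero has a negative sectional
curvature. As a direct consequence, we get:

\begin{corollary}\label{RicciFlat}
Let $(M,g)$ be Ricci-flat and let $p$ be a point where the curvature tensor is not
zero. Every neighborhood of $p$ contains a smooth domain, diffeomorphic to a closed
ball, with $\II\geq c$ and $\sigma_1<c$ for some $c>0$. In particular, Escobar's
conjecture has Ricci-flat counterexamples in every dimension $n\geq4$.
\end{corollary}

For the last assertion one may take the product of the Eguchi--Hanson space with
$\R^{n-4}$. The restriction $n\geq4$ is necessary, since Ricci-flat metrics are flat
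in lower dimensions.

\begin{remark}
If $\Ric=\lambda g$ and $K\geq-\lambda$, then also $K\leq(n-1)\lambda$. So in any
sequence of Einstein metrics with $\Ric=(n-1)g$ whose maximal curvature tends to
infinity, all but finitely many violate Escobar's inequality. This applies to the
sequences of B\"ohm \cite{Bohm} on the spheres $S^5,\dots,S^9$, which converge to
singular spaces.
\end{remark}


\subsection{Optimality of the curvature assumptions}


Theorem~\ref{Negative} also shows that the two constants in
Theorem~\ref{Positive} cannot be separated.

\begin{corollary}
Let $n\geq3$ and $\lambda,\kappa\geq0$. The inequality $\sigma_1\geq c$ holds for
all compact connected $n$-manifolds with
\[
\Ric\geq\lambda g,\qquad K\geq-\kappa,\qquad\II\geq c>0
\]
if and only if $\lambda\geq\kappa$.
\end{corollary}

\begin{proof}
If $\lambda\geq\kappa$, we apply Theorem~\ref{Positive}. Otherwise, choose
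$\lambda<\lambda'<\kappa'<\kappa$. Consider the algebraic curvature operator on
$\R^n$ which is diagonal in the basis $e_i\wedge e_j$, with eigenvalues
\[
K_{12}=-\kappa',\qquad K_{1j}=K_{2j}=\frac{\lambda'+\kappa'}{n-2},\qquad
K_{ij}=\lambda'+\kappa'\qquad(i,j\geq3).
\]
Its sectional curvatures are at least $-\kappa'$. Its Ricci tensor is diagonal and
at least $\lambda'$, with $\Ric(e_1,e_1)=\lambda'$. Take a metric which has this
curvature at the origin. Then $\Ric>\lambda g$ and $K>-\kappa$ near the origin,
while $\Ric(e_1,e_1)+K(e_1,e_2)=\lambda'-\kappa'<0$. Theorem~\ref{Negative} provides
a counterexample in this neighborhood.
\end{proof}

The two theorems also give a complete answer for some metrics which are not
Einstein. Let $g_t$ be the Berger metric obtained from the unit three-sphere by
multiplying the length of the Hopf fibers by $\sqrt t$. Its sectional curvatures lie
between $t$ and $4-3t$, the latter being the curvature of the horizontal planes. Its
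Ricci curvature is $2t$ in the vertical direction and $4-2t$ in the horizontal ones.
So $K\geq0$ if and only if $t\leq4/3$, and $\Ric\geq0$ if and only if $t\leq2$. The
threshold for Escobar's inequality lies strictly between these two values:

\begin{corollary}
Escobar's inequality holds in $(S^3,g_t)$ if and only if $t\leq8/5$.
\end{corollary}

\begin{proof}
For $t\leq8/5$, Theorem~\ref{Positive} applies with $\kappa=\max(0,3t-4)$. For
$t>8/5$, a horizontal orthonormal pair satisfies $\Ric(e,e)+K(e,\nu)=8-5t<0$, and
Theorem~\ref{Negative} applies.
\end{proof}


\subsection{A nonlinear boundary problem}


In \cite{Wang}, X.~Wang considers, on a compact manifold with $\Ric\geq0$ and
$\II\geq1$, the problem
\begin{equation}\label{Nonlinear}
\left\lbrace
\begin{array}{ll}
\Delta u=0 & \text{ in }\Omega,\\
N(u)+\mu u=u^q & \text{ on }\partial\Omega.
\end{array}
\right.
\end{equation}
He conjectures in particular that its positive solutions are constant when
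$1<q<n/(n-2)$ and $0<\mu(q-1)\leq1$. It is known that this statement is stronger
than Escobar's conjecture, and the usual argument yields:

\begin{corollary}
For every $n\geq4$, there are a Ricci-flat metric on the closed $n$-ball with
$\II\geq1$ and a number $\sigma<1$ such that \eqref{Nonlinear} has a non constant
positive solution whenever $1<q<n/(n-2)$ and $\mu(q-1)>\sigma$.
\end{corollary}

\begin{proof}
Rescale a domain given by Corollary~\ref{RicciFlat} so that $c=1$, and put
$\sigma=\sigma_1(\Omega)<1$. The trace map
$H^1(\Omega)\to L^{q+1}(\partial\Omega)$ is compact, so the functional
\[
E(u)=\frac{\int_\Omega|\nabla u|^2\,dv+\mu\int_{\partial\Omega}u^2\,dA}
{\|u\|^2_{L^{q+1}(\partial\Omega)}}
\]
has a non negative minimizer. By elliptic regularity and the Hopf lemma, a multiple
of this minimizer is a smooth positive solution of \eqref{Nonlinear}. If $f$ is a
first Steklov eigenfunction, then $\int_{\partial\Omega}f\,dA=0$ and
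\[
E(1+\delta f)=E(1)+\delta^2\,\big(\sigma-\mu(q-1)\big)\,
|\partial\Omega|^{-\frac2{q+1}}\int_{\partial\Omega}f^2\,dA+O(\delta^3).
\]
Hence the constants are not minimizers when $\mu(q-1)>\sigma$.
\end{proof}

Finally, we note that our results decide when \eqref{Esc} holds on an Einstein
manifold, but not by how much it can fail. By \cite{Escobar1} and
Corollary~\ref{RicciFlat}, the infimum of $\sigma_1/c$ over Ricci-flat manifolds of a
given dimension $n\geq4$ lies in $[1/2,1)$. We do not determine its value.


\begin{thebibliography}{99}

\bibitem{Bohm} C.~B\"ohm, \emph{Inhomogeneous Einstein metrics on low-dimensional
spheres and other low-dimensional spaces}, Invent. Math. \textbf{134} (1998),
145--176.

\bibitem{CGGS} B.~Colbois, A.~Girouard, C.~Gordon and D.~Sher, \emph{Some recent
developments on the Steklov eigenvalue problem}, Rev. Mat. Complut. \textbf{37}
(2024), 1--161.

\bibitem{Counter} \emph{Counterexamples to Escobar's conjecture}, arXiv preprint
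(2026). Quoted from memory; we could not check the bibliographical details.

\bibitem{DuncanKumar} J.~A.~J.~Duncan and A.~Kumar, \emph{The first Steklov
eigenvalue on manifolds with non-negative Ricci curvature and convex boundary},
J. Geom. Anal. \textbf{35} (2025).

\bibitem{EschenburgHeintze} J.-H.~Eschenburg and E.~Heintze, \emph{Comparison theory
for Riccati equations}, Manuscripta Math. \textbf{68} (1990), 209--214.

\bibitem{Escobar1} J.~F.~Escobar, \emph{The geometry of the first non-zero Stekloff
eigenvalue}, J. Funct. Anal. \textbf{150} (1997), 544--556.

\bibitem{Escobar2} J.~F.~Escobar, \emph{An isoperimetric inequality and the first
Steklov eigenvalue}, J. Funct. Anal. \textbf{165} (1999), 101--116.

\bibitem{HenrotMichetti} A.~Henrot and M.~Michetti, \emph{A comparison between
Neumann and Steklov eigenvalues}, J. Spectr. Theory \textbf{12} (2022), 1405--1442.

\bibitem{MantegazzaMennucci} C.~Mantegazza and A.~C.~Mennucci,
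\emph{Hamilton--Jacobi equations and distance functions on Riemannian manifolds},
Appl. Math. Optim. \textbf{47} (2003), 1--25.

\bibitem{Montano} O.~A.~Monta\~no, \emph{The Stekloff problem for rotationally
invariant metrics on the ball}, Rev. Colombiana Mat. \textbf{47} (2013), 181--190.

\bibitem{Payne} L.~E.~Payne, \emph{Some isoperimetric inequalities for harmonic
functions}, SIAM J. Math. Anal. \textbf{1} (1970), 354--359.

\bibitem{QiuXia} G.~Qiu and C.~Xia, \emph{A generalization of Reilly's formula and
its applications to a new Heintze--Karcher type inequality}, Int. Math. Res. Not.
(2015), 7608--7619.

\bibitem{Wang} X.~Wang, \emph{On compact Riemannian manifolds with convex boundary
and Ricci curvature bounded from below}, J. Geom. Anal. \textbf{31} (2021),
3988--4003.

\bibitem{XiaXiong} C.~Xia and C.~Xiong, \emph{Escobar's conjecture on a sharp lower
bound for the first nonzero Steklov eigenvalue}, Peking Math. J. \textbf{7} (2024),
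759--778.

\end{thebibliography}

\end{document}
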